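\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\mcl}{\mathcal}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\zed}{\mathbf{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{$E_\infty$ rigidity over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Lubin--Tate spectrum of height $h$ over a perfect field has a unique $E_\infty$ structure, with a discrete space of automorphisms. Over an imperfect field both statements can fail. We prove that if the field has finite degree over its $p$th powers then, for \emph{every} $E_\infty$ structure, all $K(h)$-local spaces of $E_\infty$ maps out of the spectrum are $(h+1)$-truncated. It follows that the cotangent complex vanishes, and that the $E_\infty$ structure is determined by its underlying $E_{h+2}$ structure. The same holds on a dense open subset of any smooth $K(h)$-local algebra over Morava $E$-theory, and the bounds are sharp. The proof rests on a purity theorem for Rezk's Koszul complex.
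\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns $E_\infty$ ring spectra for which the usual obstruction groups do not vanish. The theories of Robinson \cite{rob03,rob13} and of Goerss and Hopkins \cite{gh} settle the case of a Lubin--Tate spectrum over a perfect field, because there all the groups are zero. They cease to be zero when the residue field is imperfect, or more generally when the coefficient ring has positive dimension over Lubin--Tate space. This is the normal situation. It arises on localizing Morava $E$-theory at a lower height, and there $E_\infty$ structures need not be unique \cite{van}. We show that a strong form of rigidity survives, and that it holds for all $E_\infty$ structures at once.

The main results are in \S\ref{sec: trunc} -- \S\ref{sec: LT}. Let $A$ be a smooth $K(h)$-local $E_\infty$ algebra over Morava $E$-theory. Theorem~\ref{thm: trunc} says that if the Adams operation $\psi^p$ on $\pi_0A$ is \'etale in characteristic zero, then every $K(h)$-local space of $E_\infty$ maps out of $A$ is $(h+1)$-truncated, and the cotangent complex of $A$ is zero. Theorem~\ref{thm: En} adds that $E_{h+2}$ maps from $A$ to $K(h)$-local $E_\infty$ algebras are uniquely $E_\infty$. By Theorem~\ref{thm: generic} the hypothesis is \emph{always} satisfied on a dense open subset of the special fibre. Thus every smooth algebra is generically formally \'etale, in contrast with what happens over $\mathbf{Q}$ or over $\mathbf{F}_p$. Theorem~\ref{thm: LT} gives the resulting extension of Goerss--Hopkins--Miller rigidity to fields $k$ with $[k:k^p]<\infty$. The number $h+2$ is the one which the stabilization hypothesis \cite{bd} attaches to $h$-categories. We prove uniqueness and not existence: we do not know whether every $E_{h+2}$ structure on such a spectrum extends to an $E_\infty$ structure.

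Statements of this kind were known for particular $E_\infty$ structures, by arguments depending on their construction. The rings which Lurie attaches to $p$-divisible groups have a universal property \cite{ell2}; see also \cite{bmr}. The truncation of spaces of strict units follows from the work of Ando, Hopkins and Rezk on $gl_1$ \cite{ahr}. Eilenberg--Mac Lane spaces are treated in \cite{hl,sw}. At height one, the algebraic fact behind our theorem is that a lift of Frobenius has generically invertible divided differential, as in Mehta and Srinivas \cite{ms}. Our argument in \S\ref{sec: cartier} is an adaptation of that use of the Cartier operator. We depend on Rezk's theory of power operations \cite{rez09,rez12}, on the resulting spectral sequence \cite{br,bal}, and on Bousfield's method of detecting truncated spaces by periodic homotopy \cite{bou}. The new ingredients are Theorem~\ref{thm: generic} and the purity theorem of \S\ref{sec: purity}.

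\section{Smooth algebras and their power operations}

\subsection{Smooth algebras}

Fix a prime $p$, and a formal group of height $h\ge1$ over a perfect field $\kappa$ of characteristic $p$. Let $E$ be its Lubin--Tate spectrum, with
$$\OO=\pi_0E=W(\kappa)[[u_1,\dots,u_{h-1}]]\;.$$
We put $u_0=p$, $u_h=1$, $I_t=(u_0,\dots,u_{t-1})$ and $\mm=I_h$. The universal deformation $G$ is regarded as a $p$-divisible group over $\Spec\OO$. Its module of invariant differentials is $\omega=\tilde E^0(S^2)$, of which we fix a generator. The \emph{height} of a point of an $\OO$-scheme is the height of the identity component of $G$ there. It is at least $t$ exactly where $I_t$ vanishes.

Until \S\ref{sec: LT} an \emph{algebra} is a $K(h)$-local $E_\infty$ $E$-algebra. Tensor products and localizations of algebras are formed $K(h)$-locally. A ring of characteristic $p$ is \emph{$F$-finite} if it is finite over its subring of $p$th powers.

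\begin{defi} An algebra $A$ is \emph{smooth} if $\pi_1A=0$, the sequence $u_0,\dots,u_{h-1}$ is regular on $R=\pi_0A$, and $R/\mm R$ is a regular noetherian $F$-finite ring. \end{defi}

In that case $R$ is noetherian, $\mm$-adically complete and flat over $\OO$. The rings $R/I_t$ are regular, and $F$-finite for $t\ge1$. Let $\Om$ be the $\mm$-adic completion of $\Om_{R/\OO}$. The cotangent complex of a regular $F$-finite ring over $\kappa$ is a finitely generated projective module. So $\Om$ is finitely generated and projective, and it is the completed cotangent complex of $R$ over $\OO$. The letters $A$, $R$, $\Om$ keep these meanings through \S\ref{sec: En}, except where we say otherwise.

\subsection{Isogenies\label{sec: isog}}

We recall the description of power operations due to Ando, Hopkins, Strickland and Rezk \cite{str,rez09}. Subgroups of order $p^k$ in $G$ are represented by a finite free $\OO$-algebra $\OO_k$. Put $R_k=R\otimes_\OO\OO_k$, so that a point of $\Spec R_k$ is a pair $(x,H)$ consisting of a point $x$ of $\Spec R$ and a subgroup $H$ of $G_x$. The power operations are morphisms
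$$q\colon \Spec R_k\lra\Spec R,\qquad (x,H)\mapsto x/H\;.$$
They lie over the maps $\Spec\OO_k\to\Spec\OO$ which classify $G/H$, and they satisfy $(x/H)/(H'/H)=x/H'$.

Let $\lambda_H\in\OO_k$ be the derivative at the origin of $G\to G/H$. When $k=1$ we write $z=\lambda_H$ and $P=q^*\colon R\to R_1$. The equation $z=0$ defines the kernel of Frobenius, so $\OO_1/(z)=\OO/(p)$. Therefore
$$\OO_1=\OO[z]/(w(z)),\qquad w\text{ monic},\quad w(0)=p\cdot(\text{unit})\;.$$
In particular $z$ divides $p$. The \emph{Frobenius congruence} \cite{rez09} states that
\begin{equation}\label{eq: frob} P(r)\equiv r^p \pmod z\;. \end{equation}

The Adams operation $\psi\colon R\to R$ corresponds to $x\mapsto x/G[p]$. It restricts to an automorphism of $\OO$. Iterating (\ref{eq: frob}) shows that $\psi(r)\equiv r^{p^h}$ modulo $\mm$.

\subsection{Isogeny modules}

\begin{defi} An \emph{isogeny module} is an $R$-module $N$ with linear maps $q^*N\to R_k\otimes_RN$ for all $k$, written $N_{x/H}\to N_x$, which are transitive in $H$ and are the identity for $H=0$. \end{defi}

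These are the modules over the graded ring $R\rtimes\Gamma=\bigoplus_k\Hom_R(R_k,R)$, where $\Gamma$ is Rezk's ring of additive power operations. All $\Ext$ groups are taken over this ring. We need three examples.
\begin{enumerate}
\item The module $\omega\otimes R$, whose structure maps are given by $\lambda_H$.
\item The reduced cohomology $\tilde B^0(V)$, where $V$ is a finite pointed complex and $A\to B$ is a map of algebras. As isogeny modules, $\tilde B^0(\Sigma^2V)=\omega\otimes\tilde B^0(V)$.
\item The module $M=\Om\otimes\omega^{-1}$, whose structure maps are $\lambda_H^{-1}dq$.
\end{enumerate}
The maps in (3) are integral for $k=1$, by (\ref{eq: frob}) and because $z$ divides $p$. They are then integral for all $k$, since $\Gamma$ is generated in degree one \cite{rez12}.

Let $T=\Hom_R(M,R)$, which we identify with the module of $\OO$-linear derivations of $R$. It has transposed structure maps $T_x\to T_{x/H}$.

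\subsection{Nondegeneracy}

\begin{defi} A smooth algebra is \emph{nondegenerate} if $d\psi\colon\psi^*\Om\to\Om$ becomes an isomorphism on inverting $p$. \end{defi}

A subgroup of order $p$ lies in $G[p]$, so $d\psi$ factors through $dq$ over $R_1$. Thus in the nondegenerate case $T_x\to T_{x/H}$ is an isomorphism at every point of characteristic zero when $H$ has order $p$, and hence for all $H$.

\begin{thm}\label{thm: generic} Let $A$ be a smooth algebra.
\begin{enumerate}
\item If $R/\mm R$ is a field, then $A$ is nondegenerate.
\item In general there is $j\in R$, not a zero divisor modulo $\mm$, such that $A[j^{-1}]$ is nondegenerate.
\end{enumerate}\end{thm}

{\it Proof. 1.} Here $R$ is a complete regular local ring. Choose a basis of $\Om$. Let $J\in R$ be the determinant of $d\psi$, and $J_P\in R_1$ that of $dq$. The domain $R$ has characteristic zero, and it is finite over $\psi(R)$ because its residue field is $F$-finite. Hence the cokernel of $d\psi$ is torsion, and $J\ne0$. Since $J_P$ divides $J$, also $J_P\ne0$.

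Multiplication by $p$ identifies $G/G[p]$ with $G$. This extends $\psi$ to an endomorphism $\psi_1$ of $R_1$, corresponding to
$$(x,H)\mapsto(x/G[p],\;p^{-1}H/G[p])\;.$$
It restricts to an automorphism of $\OO_1$ preserving the ideal $(z)$, and it induces $\psi$ on $R_1/(z)=R/p$. We have $\psi_1P=P\psi$, since both correspond to division by $p^{-1}H$. The chain rule gives
$$\psi_1(J_P)\cdot J\;=\;P(J)\cdot J_P\;.$$

Write $J=p^cJ_0$ with $p\nmid J_0$, and $J_P=z^aJ_1$ with $z\nmid J_1$. Cancel $p^cz^a$ and reduce modulo $z$. By (\ref{eq: frob}), the nonzero reductions $j_0,j_1\in R/p$ satisfy
$$(\text{unit})\cdot\psi(j_1)\,j_0\;=\;j_0^{\,p}\,j_1\;.$$
Let $\ord$ be the $\mm$-adic order on the regular local ring $R/p$. The map $\psi$ is injective on the residue field, and carries $u_1,\dots,u_{h-1}$ to another regular system of parameters. So it preserves $\ord$. It follows that $\ord j_0=p\cdot\ord j_0$. Therefore $J_0$ is a unit.

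{\it 2.} Passing to a direct factor and then to a localization, we may suppose that $R/\mm R$ is a domain and $\Om$ is free. Let $R'$ be the completed localization of $R$ at $\mm R$. It is $\pi_0$ of a localization of $A$. By the first part, $J=\det d\psi$ is $p^c$ times a unit in $R'$. As $R/p\to R'/p$ is injective, $J=p^cj$ with $j\in R$. This $j$ is a unit in $R'$, so it does not lie in $\mm R$. $\Box$

\section{Homological algebra of isogeny modules}

\subsection{Complexes of chains of subgroups}

Let $\La$ be a noetherian $R$-algebra, and $x$ its tautological point. Call a $p$-divisible subgroup $G'\subset G_\La$ \emph{open} if $G_\La/G'$ is \'etale. Chains
$$0=H_0<H_1<\dots<H_s$$
of finite flat subgroups of $G'$, of prescribed orders, are represented by a finite projective $\La$-algebra. Indeed they form an open and closed subscheme of the corresponding scheme for $G$.

For a $\La$-module $N$, let $C^s(\La,G';N)$ be the product, over all choices of orders, of the modules of sections of $T_{x/H_s}\otimes_\La N$ over these schemes. The differential is
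$$(d\phi)(H_1<\dots<H_{s+1})=\sum_{i=1}^{s+1}(-1)^i\phi(H_1<\dots\widehat{H_i}\dots<H_{s+1})\;,$$
where the last term is transported by $T_{x/H_s}\to T_{x/H_{s+1}}$. Thus $C$ is the normalized cochain complex of the ordered scheme of finite subgroups, relative to the subscheme of nonzero ones. The \emph{weight} of a chain is $\log_p|H_s|$. Cochains supported in weights at least $k$ form a subcomplex, and this filtration is complete.

\begin{defi} We say that $\La$ is \emph{of height $t$} if it is complete with respect to an ideal $\mathfrak{a}$ such that every point of $\Spec\La/\mathfrak{a}$ has height $t$. \end{defi}

Fields, complete local rings, and the $I_t$-adic completion of $R[u_t^{-1}]$ are examples. The ring $R$ itself is of height $h$. For such $\La$ the identity components over $\La/\mathfrak{a}$ lift to an open subgroup $G^\circ\subset G_\La$ of height $t$, which lies in every open subgroup. For a finite flat subgroup $H$, the subgroup $H^\circ=H\cap G^\circ$ is open and closed in $H$. We call $H$ \emph{transverse} if $H^\circ=0$. This is an open and closed condition.

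Isogenies preserve height. So a ring of chains over $\La$ is again of height $t$ when it is made an $R$-algebra through any of the points $x/H_i$.

\begin{lemma}\label{lemma: koszul} Let $\La$ be of height $t\ge1$. For $k>t$, the filtration quotient of $C(\La,G^\circ;\La)$ in weight $k$ is contractible. \end{lemma}

{\it Proof.} First omit the coefficient $T_{x/H_s}$. We then have a bounded complex of finitely generated projective $\La$-modules, whose exactness can be tested at geometric points over maximal ideals. At such a point it is the reduction of the dual of the weight $k$ part of the reduced bar complex of $\Gamma$, for a formal group of height $t$. Rezk proves \cite{rez12} that the homology of this bar complex is concentrated in degree $k$, and is zero for $k>t$. So our complex is exact, and hence contractible.

The complex is linear over the ring which represents $H_s$, and over that ring $T_{x/H_s}$ is a summand of a free module of finite rank. The lemma follows. $\Box$
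\medskip

Let $K(\La)$ be the quotient of $C(\La,G^\circ;\La)$ by the cochains of weight greater than $t$. It is a complex of finitely generated projective $\La$-modules in degrees $0,\dots,t$. By the lemma we have quasi-isomorphisms
\begin{equation}\label{eq: K} \begin{aligned} C(\La,G^\circ;N)&\simeq K(\La)\otimes_\La N\;,\\ C(\La',G^\circ\otimes_\La\La';\La')&\simeq K(\La)\otimes_\La\La' \end{aligned}\end{equation}
for every $\La$-module $N$ and noetherian $\La$-algebra $\La'$.

We shall establish the following statement by induction on $t$.
\begin{itemize}
\item[$(\mathrm{A}_t)$] For every prime $\qq$ of $R$ at which the height is $t$, the complex $K(\hat R_\qq)$ is exact.
\end{itemize}
By Nakayama's lemma, exactness of $K(\La)$ can be tested over the residue fields at maximal ideals. So $(\mathrm{A}_t)$ implies that $K(\La)$ is contractible for every $\La$ of height $t$.

\subsection{Transverse subgroups}

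\begin{lemma}\label{lemma: etale} Suppose that $t\ge1$ and that $(\mathrm{A}_t)$ holds. Let $\La$ be of height $t$, let $G'\subset G_\La$ be open, and let $N$ be a $\La$-module. Filter $C(\La,G';N)$ by the number of nonzero transverse subgroups in a chain. Then every filtration quotient is exact, and hence so is $C(\La,G';N)$. \end{lemma}

{\it Proof.} Subgroups of transverse subgroups are transverse. So the transverse members of a chain form an initial segment $H_1,\dots,H_j$. The cochains supported where $j\ge j_0$ form a subcomplex, and this filtration is finite in each degree.

The quotient with $j=0$ is the complex $C'(\La,G';N)$ formed from chains in which $H_i^\circ\ne0$ for all $i\ge1$. The map $H\mapsto H^\circ$ is an order-preserving retraction from the scheme of subgroups with $H^\circ\ne0$ to the scheme of nonzero subgroups of $G^\circ$, and $H^\circ\le H$. Consequently the restriction
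$$C'(\La,G';N)\lra C(\La,G^\circ;N)$$
is a quasi-isomorphism. To see this, pass to unnormalized cochains on nonzero subgroups. An inverse is obtained by evaluating $\phi$ on $H_1^\circ\le\dots\le H_s^\circ$ and transporting along $T_{x/H_s^\circ}\to T_{x/H_s}$. The required homotopy is the usual alternating sum of the values
$$\phi(H_1^\circ\le\dots\le H_i^\circ\le H_i\le\dots\le H_s)\;.$$
All these operations are induced by morphisms of schemes of chains. By (\ref{eq: K}) and $(\mathrm{A}_t)$, the complex $C'$ is therefore exact.

For general $j$, let $\La'$ represent transverse chains $H_1<\dots<H_j$ of given orders, and make it an $R$-algebra through $x/H_j$. A subgroup $H$ containing $H_j$ is transverse if and only if $H/H_j$ is transverse. So the $j$th quotient is, up to shift, the product of the complexes $C'(\La',G'/H_j;\La'\otimes_\La N)$. Each $\La'$ is of height $t$, so these are exact by the case $j=0$. $\Box$

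\subsection{The Cartier operator\label{sec: cartier}}

The next lemma does not require nondegeneracy.

\begin{lemma}\label{lemma: cartier} Let $1\le t\le h$ and let $\qq$ be a minimal prime over $I_tR$. Let $L$ be the residue field of $\La=\hat R_\qq$. Then the first differential of $K(\La)\otimes_\La L$ is injective. \end{lemma}

{\it Proof.} The ring $R/I_t$ is regular and flat over $\OO/I_t$. So $I_t$ generates the maximal ideal of $\La$, and $\La$ is an algebra over the completed local ring $\OO'$ of $\OO$ at $I_t$. By Hensel's lemma, $w$ factors over $\OO'$ as $w^\circ w'$, where $w^\circ$ is monic, $w^\circ\equiv z^m$ modulo $I_t$ for some $m\ge1$, and $w'(0)$ is a unit. Subgroups of order $p$ in $G^\circ$ are represented by $\La_1=\La[z]/(w^\circ)$.

Since $w^\circ(0)$ is a unit multiple of $p$, in $\OO'[z]/(w^\circ)$ we have
$$p=zz',\qquad z'\equiv cz^{m-1}\pmod{I_t}\;,$$
where $c$ is a nonzero element of the residue field of $\OO'$. By (\ref{eq: frob}), for $r\in R$ we can write in $\La_1$
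$$P(r)=r^p+z\sum_{i=0}^{m-1}\theta_i(r)z^i,\qquad\theta_i(r)\in\La\;.$$

The space $K^0\otimes L=T\otimes_RL$ consists of the derivations of $L$ which kill the subfield $L_0$ generated by $L^p$ and the image of $\OO$. Note that $c\in L_0$. Let $\xi$ be such a derivation, and lift it to $T\otimes_R\La$. The lift is a derivation of $\La$ killing $\OO'$, so it extends to a derivation of $\La_1$ killing $z$. Up to sign, the component of $d\xi$ in weight one is the derivation
$$r\;\mapsto\;z^{-1}\xi(Pr)\;=\;z'r^{p-1}\xi(r)+\sum_{i=0}^{m-1}\xi(\theta_i(r))z^i\;.$$

Suppose that this vanishes modulo $I_t$. Then $\xi$ kills the subfield $L_1\subset L$ generated by $L_0$ and all $\theta_i(r)$ with $i<m-1$. Moreover $\xi$ pairs to zero with all the closed forms
$$\eta_r=d\theta_{m-1}(r)+c\,r^{p-1}dr\;\in\;\Om^1_{L/L_1}\;.$$
The field $L$ is $F$-finite and is generated by the image of $R$. So it has a finite $p$-basis $r_1,\dots,r_e$ over $L_1$ coming from $R$. If $e=0$ then $\xi=0$. Otherwise, modulo exact forms,
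$$\eta_{r_1}\wedge\dots\wedge\eta_{r_e}\;\equiv\;c^e(r_1\cdots r_e)^{p-1}\,dr_1\wedge\dots\wedge dr_e\;.$$
The right side is not exact. Indeed, in the basis of monomials in the $r_i$ with exponents less than $p$, an exact $e$-form has no term in $(r_1\cdots r_e)^{p-1}$. So the wedge product is nonzero, and the $\eta_{r_i}$ form a basis of $\Om^1_{L/L_1}$. Hence $\xi=0$. $\Box$

\subsection{The purity theorem\label{sec: purity}}

We use the acyclicity lemma of Peskine and Szpiro \cite{ps} in the following form. Let $F_t\to\dots\to F_0$ be a complex of finite free modules over a noetherian local ring of depth at least $t$. If all its homology has finite length, then it is a resolution of $H_0$.

\begin{thm}\label{thm: purity} If $A$ is nondegenerate, then $(\mathrm{A}_t)$ holds for $1\le t\le h$. \end{thm}

{\it Proof.} Assume $(\mathrm{A}_s)$ for $1\le s<t$, and suppose that $(\mathrm{A}_t)$ fails. Choose $\qq$ minimal among the primes at which it fails, and put $\La=\hat R_\qq$. This is a regular local ring containing the regular sequence $u_0,\dots,u_{t-1}$ in its maximal ideal, so its dimension is at least $t$.

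We first show that $K(\La)$ is exact at every non-maximal prime $\pp$ of $\La$. Let $L$ be the residue field at $\pp$, let $s\le t$ be the height there, and put $G'=G^\circ\otimes_\La L$. By (\ref{eq: K}) we must show that $C(L,G';L)$ is exact. There are three cases.
\begin{enumerate}
\item If $s=t$, then $G'$ is the identity component of $G_L$. The prime $\pp\cap R$ is strictly smaller than $\qq$, so the complex is exact by minimality.
\item If $0<s<t$, the complex is exact by $(\mathrm{A}_s)$ and Lemma~\ref{lemma: etale}.
\item If $s=0$, extend $L$ to its algebraic closure. The schemes of chains become discrete. By nondegeneracy, $H\mapsto T_{x/H}$ is isomorphic to a constant functor on the ordered set of finite subgroups of $G'\approx(\mathbf{Q}_p/\zed_p)^t$. This set and its subset of nonzero subgroups are both directed. Their nerves are contractible, so the relative cochain complex is exact.
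\end{enumerate}

Thus the dual $F_t\to\dots\to F_0$ of $K(\La)$ has homology of finite length, not all zero. By the acyclicity lemma it resolves a nonzero module $H_0$ of finite length. The Auslander--Buchsbaum formula now gives $\dim\La\le t$. So $\qq$ is minimal over $I_tR$. But then $F_1\to F_0$ is surjective by Lemma~\ref{lemma: cartier} and Nakayama's lemma, which contradicts $H_0\ne0$. $\Box$

\subsection{A vanishing theorem for $\Ext$}

Let $N$ be an isogeny module. Both $M$ and $R\rtimes\Gamma$ are projective as left $R$-modules. So the normalized bar resolution of $M$ computes $\Ext^*(M,N)$. The resulting complex is $C(R,G;N)$ with differential $d+\delta$. Here $(\delta\phi)(H_1<\dots<H_{s+1})$ is obtained by evaluating $\phi$ on the chain
$$H_2/H_1<\dots<H_{s+1}/H_1$$
at the point $x/H_1$, and then applying $N_{x/H_1}\to N_x$.

The operator $\delta$ strictly raises weight. Hence by Lemma~\ref{lemma: koszul} we may again discard the weights greater than $h$. It follows that \emph{$\Ext^s(M,N)$ is zero for $s>h$, and commutes with filtered colimits in $N$.}

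\begin{cor}\label{cor: ext} Let $A$ be nondegenerate and $1\le t\le h$. Let $N$ be an isogeny module which is killed by a power of $I_t$, and on which $u_t$ acts invertibly. Suppose that $N_{x/H}\to N_x$ is zero wherever $H$ is not transverse. Then $\Ext^*(M,N)=0$. \end{cor}

{\it Proof.} We regard $N$ as a module over the $I_t$-adic completion $\La$ of $R[u_t^{-1}]$, which is of height $t$. This gives the hypothesis its meaning. As isogenies preserve height, the maps $q^*$ extend continuously to $\La$, and the structure maps of $N$ remain semilinear. Our complex is $C(\La,G_\La;N)$ with differential $d+\delta$.

By hypothesis $\delta\phi$ is supported where $H_1$ is transverse. There $H_i$ is transverse if and only if $H_i/H_1$ is. So $\delta$ raises the filtration of Lemma~\ref{lemma: etale} by one, and does not affect its quotients. These are exact by that lemma and Theorem~\ref{thm: purity}. $\Box$

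\section{Spaces of $E_\infty$ maps}

\subsection{The homotopy spectral sequence}

Fix a map of algebras $A\to B$ with $A$ smooth. Let $Y=\Map_{E_\infty}(A,B)$, based at this map. The following is a case of the Goerss--Hopkins spectral sequence with power operations; compare \cite[\S3]{br} and \cite[\S6]{bal}. We recall the derivation in order to fix the twist by $\omega$.

\begin{prop}\label{prop: ss} For each finite pointed complex $V$ there is a spectral sequence, natural in $V$, with
$$E_2^{s,n}\approx\Ext^s\bigl(M,\tilde B^0(\Sigma^{n-2}V)\bigr)\qquad(n\ge2)\;.$$
For $j\ge2$ the group $\pi_j\Map_*(V,Y)$ has a natural finite filtration with quotients $E_\infty^{s,j+s}$, $0\le s\le h$. \end{prop}

{\it Proof.} Choose a simplicial resolution $F_\bullet\to A$ by free algebras on generators of degree zero, such that $\pi_0F_\bullet\to R$ is a simplicial resolution. This is built inductively, by mapping free algebras onto $\pi_0$ of the matching objects. We take the Bousfield--Kan spectral sequence \cite{bk} of $\Map_*(V,\Map_{E_\infty}(F_\bullet,B))$.

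Let $F$ be one of the free algebras, and define $M_F$ from $\pi_0F$ just as $M$ was defined from $R$. The ring $\pi_0F$ is a completed polynomial $\OO$-algebra \cite{str,rez09}. Double suspension identifies the indecomposables of the free algebra on one generator with $\Gamma$ \cite{rez12}. By the graded form of Nakayama's lemma, $M_F$ is therefore the completion of the free isogeny module on the differentials of the generators.

Put $N=\tilde B^0(\Sigma^{n-2}V)$. A pointed map $\Sigma^nV\to\Map_{E_\infty}(F,B)$ induces a ring homomorphism $\pi_0F\to\pi_0B\oplus(\omega\otimes N)$, and hence a linear map $M_F\to N$. This is a map of isogeny modules. It suffices to check that in the universal case of a map of $S^2$ with $B=S^2\otimes F$, where $\pi_0B$ is torsion-free and we may cancel $\lambda_H$. Since $M_F$ is free and $N$ is derived $\mm$-complete, we obtain
$$\pi_n\Map_*(V,\Map_{E_\infty}(F,B))\approx\Hom(M_F,N)$$
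naturally in $F$.

The completed base change of $M_{F_\bullet}$ to $R$ computes the completed cotangent complex of $R$, twisted by $\omega^{-1}$. So it is a resolution of $M$ by completed free isogeny modules. This identifies $E_2$. The vanishing of $E_2^{s,n}$ for $s>h$ gives complete convergence in the stated range, with finite filtrations. $\Box$

\subsection{Periodic homotopy groups}

Let $1\le t\le h$, and let $V$ be a finite pointed complex of type $t$. Let $v\colon\Sigma^dV\to V$ be a map, with $d>0$ even, whose stabilization is a $v_t$ self-map. By the periodicity theorem \cite{hs} such a map exists after suspending $V$, and its cofibre has type $t+1$.

\begin{prop}\label{prop: periodic} If $A$ is nondegenerate and $j\ge2$, then
$$\colim_a\;\pi_j\Map_*(\Sigma^{ad}V,Y)=0\;,$$
the colimit being taken along $v$. \end{prop}

{\it Proof.} For $i\ge0$ consider the isogeny module
$$N=\colim_a\tilde B^0(\Sigma^{i+ad}V)=\pi_i(B\wedge v^{-1}DV)\;,$$
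where the smash product is not localized. As $V$ has type $t$, the module $E_*(V\wedge DV)$ is killed by a power of $I_t$. Hence so is $N$. The spectrum $(E/u_t)\wedge v^{-1}DV$ is an $E$-module which is $K(s)$-acyclic for every $s\le h$, so it is zero. Thus $u_t$ acts invertibly on $N$.

An element of $N$ comes from
$$\tilde B^0(\Sigma^{i+ad}V)=\omega^{ad/2}\otimes\tilde B^0(\Sigma^iV)$$
for all large $a$. Its image under the structure map for subgroups of order $p^k$ is therefore divisible by every power of $\lambda_H$. Where $H$ is not transverse, $\lambda_H$ vanishes at every point of height $t$, and so acts nilpotently on $R_k\otimes_RN$. The structure map is therefore zero there. By Corollary~\ref{cor: ext}, $\Ext^*(M,N)=0$.

Since $\Ext$ commutes with the colimit, every element of the $E_2$ term in Proposition~\ref{prop: ss} is killed by some iterate of $v$. So an element of $\pi_j\Map_*(\Sigma^{ad}V,Y)$ is carried into higher filtration by some iterate of $v$. After $h+1$ such steps it is zero. $\Box$

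\subsection{The truncation theorem\label{sec: trunc}}

We write $X\otimes A$ for the tensor of an algebra with a space $X$. It corepresents $\Map(X,\Map_{E_\infty}(A,-))$. Thus $S^n\otimes A$ is the higher topological Hochschild homology of $A$.

\begin{thm}\label{thm: trunc} Let $A$ be a nondegenerate smooth algebra.
\begin{enumerate}
\item For every algebra $B$, the space $\Map_{E_\infty}(A,B)$ is $(h+1)$-truncated.
\item The map $S^n\otimes A\to A$ is an equivalence for $n\ge h+2$.
\item The $K(h)$-local $E_\infty$ cotangent complex of $A$ over $E$ is zero.
\end{enumerate}\end{thm}

{\it Proof. 1.} Take any basepoint in $Y=\Map_{E_\infty}(A,B)$. If $Z$ is a pointed $K(h)$-acyclic space then $B^Z\simeq B$, and so
\begin{equation}\label{eq: null} \Map_*(Z,Y)\simeq *\;. \end{equation}

Let $V_1$ be a simply connected mod $p$ Moore space. For $1\le t\le h$, let $V_{t+1}$ be the cofibre of a $v_t$ self-map on a suspension of $V_t$. We show by downward induction on $t$ that $\pi_j\Map_*(V_t,Y)=0$ for all large $j$. For $t=h+1$ this follows from (\ref{eq: null}). If it holds for $t+1$, then the cofibre sequence shows that the self-map acts bijectively on the homotopy groups of $\Map_*(V_t,Y)$ in large degrees. By Proposition~\ref{prop: periodic} these groups are zero.

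The case $t=1$ says that $p$ acts invertibly on $\pi_jY$ for large $j$. Each element of such a group then extends over the Moore space $M(\zed[1/p],j)$, which is $K(h)$-acyclic. By (\ref{eq: null}), $\pi_jY=0$ for large $j$.

Suppose that the highest nonzero homotopy group is $\pi_mY$, with $m\ge h+2$. Then
$$\pi_0\Map_*(K(\zed,m),Y)\approx\pi_mY\;.$$
But $K(\zed,m)$ is $K(h)$-acyclic for $m\ge h+2$ \cite{rw,jw}. This contradicts (\ref{eq: null}).

{\it 2.} A space $Y$ is $(h+1)$-truncated if and only if $Y\to\Map(S^{h+2},Y)$ is an equivalence, and then the same holds for all higher spheres.

{\it 3.} Let $N$ be a $K(h)$-local $A$-module. For every integer $k$, the space of derivations from $A$ to $\Sigma^kN$ is a fibre of
$$\Map_{E_\infty}(A,A\oplus\Sigma^kN)\lra\Map_{E_\infty}(A,A)\;.$$
So it is $(h+1)$-truncated. Since $k$ is arbitrary, the spectrum of derivations from $A$ to $N$ is contractible. $\Box$

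\subsection{Comparison with $E_n$ maps\label{sec: En}}

The passage to $E_n$ algebras is formal. It uses the theory of centralizers in \cite[\S5.3.1]{ha} and \cite{fra}.

\begin{prop}\label{prop: En} Let $A$ and $B$ be $E_\infty$ algebras in a presentably symmetric monoidal stable $\infty$-category. If $n\ge2$ and $S^n\otimes A\to A$ is an equivalence, then so is
$$\Map_{E_\infty}(A,B)\lra\Map_{E_n}(A,B)\;.$$ \end{prop}

{\it Proof.} The $E_n$ enveloping algebra of $A$ is $U=S^{n-1}\otimes A$. Our hypothesis says that $A\otimes_UA\simeq A$. So the fibre $I$ of $U\to A$ satisfies $I\otimes_UI\simeq I$.

Let $f\colon A\to B$ be an $E_n$ map. It makes $B$ a $U$-module, by way of a map of associative algebras
$$g\colon U\lra S^{n-1}\otimes B\lra B\;.$$
Since $f$ is a unital map of $U$-modules, $g$ factors through $A$ as a module map. Hence $I\to B$ is null, and so is the adjoint map of right $B$-modules $I\otimes_UB\to B$. On tensoring with $I$, this map becomes an equivalence. Therefore $I\otimes_UB=0$, and $B\simeq A\otimes_UB$. It follows that evaluation at the unit is an equivalence $\Hom_U(A,B)\simeq B$.

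Now $\Hom_U(A,B)$ underlies the centralizer $Z(f)$. This is the $E_n$ algebra for which maps $C\to Z(f)$ correspond to $E_n$ maps $C\otimes A\to B$ extending $f$. As $Z(f)\simeq B$ for every $f$, restriction gives an equivalence
$$\Map_{E_n}(C\otimes A,B)\simeq\Map_{E_n}(C,B)\times\Map_{E_n}(A,B)$$
for every $E_n$ algebra $C$.

By additivity \cite{ha}, $E_\infty$ algebras are commutative algebras in the category of $E_n$ algebras. Thus
$$W(S)=\Map_{E_n}(A^{\otimes S},B)$$
is a lax symmetric monoidal functor on the opposite of the category of finite sets. The space $\Map_{E_\infty}(A,B)$ is the space of monoidal transformations from the one-point functor to $W$. The structure maps $W(S)\times W(S')\to W(S\sqcup S')$ are sections of the restriction maps, which we have just seen to be equivalences. So $W$ is symmetric monoidal.

Such functors are the cocommutative coalgebras in spaces, and evaluation at a singleton identifies their category with that of spaces. The space of transformations is therefore $W(*)=\Map_{E_n}(A,B)$. $\Box$
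\medskip

Together with Theorem~\ref{thm: trunc} this proves the following.

\begin{thm}\label{thm: En} Let $A$ be a nondegenerate smooth algebra, and $n\ge h+2$. For every algebra $B$, the space of $E_\infty$ $E$-algebra maps $A\to B$ is equivalent to the space of $E_n$ $E$-algebra maps. In particular, nondegenerate smooth algebras form a full subcategory of $E_{h+2}$ $E$-algebras. $\Box$ \end{thm}

\subsection{Application: Lubin--Tate spectra over imperfect fields\label{sec: LT}}

We now work over the $K(h)$-local sphere. By a \emph{Lubin--Tate spectrum of height $h$ over a field $k$} we mean an even periodic homotopy commutative ring spectrum $A$ with these properties.
\begin{enumerate}
\item The ring $\pi_0A$ is complete, noetherian and local, with residue field $k$.
\item The formal group has height $h$ over $k$, and its coefficients $p,u_1,\dots,u_{h-1}$ form a regular system of parameters.
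\end{enumerate}
Such a spectrum is Landweber exact and $K(h)$-local. An example is $L_{K(h)}E_{h+1}$, whose residue field is a Laurent series field over a perfect field.

\begin{thm}\label{thm: LT} Let $A$ be a Lubin--Tate spectrum of height $h$ over a field $k$ with $[k:k^p]<\infty$. Give $A$ any $E_\infty$ structure refining its multiplication. Let $B$ be any $K(h)$-local $E_\infty$ ring, and let $n\ge h+2$.
\begin{enumerate}
\item The space $\Map_{E_\infty}(A,B)$ is $(h+1)$-truncated, and the $K(h)$-local cotangent complex of $A$ is zero.
\item The map $\Map_{E_\infty}(A,B)\to\Map_{E_n}(A,B)$ is an equivalence.
\item The moduli space of $E_\infty$ rings with the underlying ring spectrum of $A$ is $(h+2)$-truncated. It is a union of components of the corresponding moduli space of $E_n$ rings. Thus the space of extensions of a given $E_{h+2}$ structure to an $E_\infty$ structure is empty or contractible.
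\end{enumerate}\end{thm}

{\it Proof.} Take $\kappa=\mathbf{F}_p$, and put $\tilde A=L_{K(h)}(E\wedge A)$. By Landweber exactness $\tilde A$ is even, and $u_0,\dots,u_{h-1}$ is a regular sequence on $\pi_0\tilde A$. The ring $\pi_0\tilde A/\mm$ represents isomorphisms between two formal groups of height $h$ over $k$. By Lazard's theorem it is a filtered colimit of finite \'etale $k$-algebras.

Localize $\tilde A$ at a maximal ideal of this ring. The result is an algebra whose $\pi_0/\mm$ is a separable algebraic extension of $k$, and so an $F$-finite field. It is smooth, and it is nondegenerate by Theorem~\ref{thm: generic}. Theorem~\ref{thm: trunc}(2) applies to it.

Since $S^n$ is connected, the functor $S^n\otimes-$ commutes with localization. So the cofibre of $S^n\otimes_E\tilde A\to\tilde A$ vanishes after each of these localizations. The homotopy groups of its quotient by $u_0,\dots,u_{h-1}$ therefore vanish locally at every maximal ideal, and the cofibre is zero. Base change to $E$ is conservative on $K(h)$-local spectra. Hence $S^n\otimes A\to A$ is a $K(h)$-equivalence.

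Statement (1) now follows as in the proof of Theorem~\ref{thm: trunc}, and (2) follows from Proposition~\ref{prop: En}. These apply to every $E_\infty$ structure, which gives (3). $\Box$
\medskip

{\bf Notes.} \begin{enumerate}
\item \emph{The bounds are sharp at every height.} The group algebra $E[\zed]$ is smooth, with $\psi(x)=x^{p^h}$ on its generator, so it is nondegenerate. Its localization $A$ at the generic point of the special fibre is a Lubin--Tate spectrum over $\kappa(x)$. We have
$$S^{h+1}\otimes A\simeq A[K(\zed,h+1)]\;,$$
which is not $A$ because $K(\zed,h+1)$ is not $K(h)$-acyclic \cite{rw,jw}. So $h+1$ cannot be lowered in Theorem~\ref{thm: trunc}.

The space of $E_{h+1}$ $E$-algebra maps $A\to A$ is a union of components of
$$\Map_*\bigl(K(\zed,h+1),B^{h+1}GL_1A\bigr)\;.$$
For $j>h+1$ the $j$th homotopy group of this space is $\tilde A^{h+1-j}K(\zed,h+1)$. This is nonzero for infinitely many $j$. So $h+2$ cannot be lowered in Theorem~\ref{thm: En}.

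\item \emph{The hypotheses cannot be omitted.} The monoid algebra $E[\mathbf{N}]$ is smooth, but its cotangent complex at the origin contains $E$ as a summand in weight one. The free algebra on one generator, localized at the generic point of its special fibre, is a Lubin--Tate spectrum over a field with $[k:k^p]=\infty$. Its cotangent complex is free of rank one.

\item \emph{Two questions remain open.} The first is whether the empty case in Theorem~\ref{thm: LT}(3) ever occurs. The second is whether the completion of a nondegenerate algebra at a geometric point is always the algebra of $E$-cochains on an $(h+1)$-truncated space. A positive answer to the second would extend Serre--Tate theory to all smooth $K(h)$-local $E_\infty$ rings.
\end{enumerate}

\end{document}
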